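\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Predictive Sets are Piecewise Bohr}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G25; Secondary 37A05, 37B05, 43A46}
\keywords{zero entropy processes, predictive sets, Bohr sets, minimal systems, singular measures, Riesz sets}

\begin{document}
\maketitle

\begin{abstract}
A set $P\subset\N$ is predictive if, in every finite-valued stationary process of zero entropy, the variables at the times in $P$ determine the variable at time $0$. Chandgotia and Weiss showed that Bohr neighbourhoods of zero are predictive. We prove a converse: every predictive set is piecewise Bohr. For the visit times to a regular open set in a minimal system, and an open dense set of starting points, predictivity is equivalent to containing a Bohr neighbourhood of zero. In particular neither $\{n:\|n^2\alpha\|<\epsilon\}$ nor the Thue--Morse set is predictive. These results come from a construction of singular measures, which also gives a converse to Meyer's localisation theorem for Riesz sets.
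\end{abstract}

\section{Introduction}

In a finite-valued stationary process $(X_n)_{n\in\Z}$ of zero entropy, the variables $X_1,X_2,\ldots$ determine $X_0$. Chandgotia and Weiss \cite{CW} asked which parts of this data are always enough.

\begin{definition}
A set $P\subset\N$ is \emph{predictive} if $X_0$ is measurable with respect to $(X_p)_{p\in P}$ for every such process. It is \emph{totally predictive} if the same holds for every $X_n$, $n\in\Z$, in place of $X_0$.
\end{definition}

They proved that return-time sets are predictive, and hence so are the Bohr neighbourhoods of zero, such as $\{n:\|n\alpha\|<\epsilon\}$. In the other direction they proved that a predictive set meets every SIP, that is, every set $\{\sum_i\epsilon_is_i:\epsilon_i\in\{0,\pm1\}\}\cap\N$ generated by an infinite sequence. In particular it has bounded gaps. There is much room between the two conditions. Every neighbourhood of a point in a distal system gives a set of visit times which meets all SIPs, and it was left open whether even $\{n:\|n^2\alpha\|<\epsilon\}$ is predictive.

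We show that Bohr structure is unavoidable. Our main results are the following.

\smallskip
\noindent\textbf{The structure of predictive sets: }Every predictive set is piecewise Bohr: it contains the intersection of a Bohr set with a union of arbitrarily long intervals. These intervals can be found inside any prescribed sequence of intervals whose lengths tend to infinity (Theorem \ref{thm:main}).

\smallskip
\noindent\textbf{Minimal systems: }Let $\pi:X\to Z$ be the maximal equicontinuous factor of a minimal system, let $U\subset X$ be regular open, and let $W=\{z:\pi^{-1}(z)\subset U\}$. The set of visit times of $x$ to $U$ is predictive if $\pi(x)\in W$, and is not predictive if $\pi(x)\notin\overline W$ (Corollary \ref{cor:minimal}). A minimal system has a point whose visit times to all its neighbourhoods are predictive exactly when it is almost automorphic (Corollary \ref{cor:aa}).

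\smallskip
\noindent\textbf{Totally predictive sets: }The complement in $\N$ of a totally predictive set is never piecewise syndetic (Theorem \ref{thm:total}).

\smallskip
The proofs pass through harmonic analysis, and they have consequences for the following notion of Meyer \cite{Me}.

\begin{definition}
A set $\Lambda\subset\Z$ is a \emph{Riesz set} if every measure on the circle whose Fourier coefficients vanish outside $\Lambda$ is absolutely continuous.
\end{definition}

Meyer showed that the spectrum of the singular part of a measure lies in the Bohr closure of the spectrum of the measure. This localisation principle is a basic source of Riesz sets; see also \cite{Go}. Theorem \ref{thm:meyer} is a converse for the visit times of minimal systems. Theorem \ref{thm:total} shows that the Riesz set $-\N$ of F.~and M.~Riesz cannot be enlarged to a Riesz set by adding a piecewise syndetic subset of $\N$.

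The SIP condition of \cite{CW} comes from Riesz products. We also build singular measures by successive multiplications, but we allow each multiplication a small error in $L^1$, and use this freedom to move the spectrum. Errors of this kind were recently used by Ohrysko \cite{Oh} to construct special thin sets which are not Riesz sets. Concentrating an $L^1$ norm by a long product in auxiliary variables is an idea found in Bonami and R\'ev\'esz \cite{BR}. Our problem is that the spectrum is given in advance and is subject only to a density hypothesis. We solve it by reducing the construction to a finite configuration of parallelepipeds, and finding that configuration with Leibman's theorem on multiple correlations \cite{Le}. Piecewise Bohr sets were introduced by Bergelson, Furstenberg and Weiss \cite{BFW}.

We do not obtain a characterisation of all predictive sets. On the boundary of $W$ both behaviours occur, and our theorems say nothing about sets whose complement has Banach density zero, such as the complement of the cubes.

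Section \ref{sec:notation} fixes notation. In Section \ref{sec:main} we state the theorem on singular measures and deduce from it the structure of predictive sets. Its proof occupies Sections \ref{sec:linked} and \ref{sec:dense}. Minimal systems are treated in Section \ref{sec:minimal} and totally predictive sets in Section \ref{sec:total}. The examples in Section \ref{sec:examples} answer Questions 3, 4, 8 and 11 of \cite{CW}.

\section{Notation}\label{sec:notation}

We write $\N=\{1,2,\ldots\}$, $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $e_n(t)=e(nt)$. The letter $\nu$ denotes a finite complex measure on $\T$, with total variation norm $\|\nu\|$. Its \emph{spectrum} is $\{n:\hat\nu(n)\ne0\}$.

A \emph{rotation} $(Z,\alpha)$ is a compact metric abelian group $Z$ with an element $\alpha$ whose multiples are dense. Its Haar measure is $m_Z$. A \emph{Bohr set} is a set $\{n\in\Z:n\alpha\in O\}$ with $O\subset Z$ open and non-empty. Bohr sets have bounded gaps, and their translates and reflections are Bohr sets. A subset of $\N$ is \emph{thick} if it contains arbitrarily long intervals. It is \emph{piecewise Bohr} (\emph{piecewise syndetic}) if it contains the intersection of a thick set with a Bohr set (with a set having bounded gaps).

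A \emph{topological system} $(Y,T)$ is a homeomorphism of a compact metric space. We put
$$N(y,V):=\{n\in\N:T^ny\in V\},\qquad N_\Z(y,V):=\{n\in\Z:T^ny\in V\},$$
and write $\omega(y)$ for the set of limit points of $T^ny$ as $n\to+\infty$. We regard indicators of sets of integers as points of the shift $\{0,1\}^\Z$.

Let $(X,\mu,T)$ be an ergodic invertible probability preserving system on a standard space, and let $\kappa:X\to Z$ be its Kronecker factor, where $(Z,\alpha)$ is a rotation. For measurable $A\subset X$ define $g_A:Z\to[0,1]$ by $\E(1_A\mid\kappa)=g_A\circ\kappa$. A measurable subset of $Z$ is \emph{essentially dense} if it meets every non-empty open set in positive measure.

\begin{definition}
The set $A$ is \emph{Bohr dense} for $\mu$ if $\{g_A>0\}$ is essentially dense.
\end{definition}

If $A$ is not Bohr dense then $\mu(A\cap\kappa^{-1}O)=0$ for some non-empty open $O$. In that case $N_\Z(x,A)$ misses the Bohr set $\{n:\kappa(x)+n\alpha\in O\}$ for almost every $x$.

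We use the following facts from \cite{CW}.
\begin{enumerate}[(F1)]
\item The sets $k\N$ are predictive. If $P$ is predictive and $B$ is a Bohr set containing $0$, then $P\cap B$ is predictive \cite[Corollary 2]{CW}.
\item If $P$ is predictive and $\sigma$ is a singular positive measure, then $1$ is in the closed span of $\{e_p:p\in P\}$ in $L^2(\sigma)$ \cite[Proposition 11]{CW}.
\item If $P$ is totally predictive, then no non-zero singular $\nu$ has $\hat\nu=0$ on $P$ \cite[Proposition 12]{CW}.
\end{enumerate}
Call $P\subset\N$ \emph{linearly predictive} if every singular $\nu$ with $\hat\nu=0$ on $P$ has $\hat\nu(0)=0$. Applying (F2) to $\sigma=|\nu|$ and taking complex conjugates shows that predictive sets are linearly predictive.

The next lemma is the observation behind Meyer's localisation.

\begin{lemma}\label{lem:local}
Let $\nu$ be singular, let $B$ be a Bohr set and let $n_0\in B$. There is a singular measure $\nu'$ with $\hat\nu'(n_0)=\hat\nu(n_0)$ whose spectrum lies in both $B$ and the spectrum of $\nu$.
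\end{lemma}

\begin{proof}
Let $B=\{n:n\alpha\in O\}$. Choose a function $\phi$ on $Z$ with absolutely convergent Fourier series which vanishes outside $O$ and has $\phi(n_0\alpha)=1$. The sequence $\phi(n\alpha)$ is the Fourier transform of a discrete measure on $\T$. Let $\nu'$ be the convolution of $\nu$ with this measure.
\end{proof}

\section{Predictive sets are piecewise Bohr}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $P\subset\N$ be predictive, or merely linearly predictive.
\begin{enumerate}[(i)]
\item If $\mu$ is an ergodic measure on $\omega(1_P)$, then $\{n:x_n=1\}$ contains a Bohr set for $\mu$-almost every $x$.
\item For every thick set $H\subset\N$ there are a Bohr set $B$ and a thick set $H'\subset H$ such that $B\cap H'\subset P$.
\end{enumerate}
In particular $P$ is piecewise Bohr.
\end{theorem}

\begin{remark}
For return-time sets the conclusion follows from F\o lner's theorem \cite{Fo}. The word ``piecewise'' cannot be removed: by \cite{Gr} there is a return-time set which contains $B\cap\N$ for no Bohr set $B$.
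\end{remark}

Theorem \ref{thm:main} follows from the next result, which we prove in Sections \ref{sec:linked} and \ref{sec:dense}.

\begin{theorem}\label{thm:singular}
Let $(Y,T)$ be a topological system, $y\in Y$, and $\mu$ an ergodic measure on $\omega(y)$. Let $V^+,V^-\subset Y$ be open and Bohr dense for $\mu$, and put
$$\Lambda:=\{0\}\cup N(y,V^+)\cup\bigl(-N(y,V^-)\bigr).$$
For every $\delta>0$ there is a singular measure $\nu$ with spectrum in $\Lambda$, $\hat\nu(0)=1$ and $\|\nu\|\le1+\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Take $Y=V^-=\{0,1\}^\Z$, $y=1_P$ and $V^+=\{x:x_0=0\}$, so that $\Lambda=\Z\setminus P$. Since $P$ is linearly predictive, Theorem \ref{thm:singular} shows that $V^+$ is not Bohr dense for $\mu$. Hence $N_\Z(x,V^+)$ misses a Bohr set for almost every $x$.

(ii) Since $H$ is thick, $\{x:(x,1_\Z)\in\omega(1_P,1_H)\}$ is a non-empty compact invariant subset of $\omega(1_P)$. It carries an ergodic measure, so by (i) it contains a point $x$ which equals $1$ on a Bohr set $\{n:n\alpha\in O\}$. Choose $n_k\to\infty$ such that
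$$I_k:=[n_k-k,n_k+k]\subset H,\qquad 1_P(n_k+n)=x_n\ \text{ for }|n|\le k,$$
and $n_k\alpha$ converges to some $z$. Let $O'$ be a non-empty open set with closure in $O$. For large $k$ we have $O'+z-n_k\alpha\subset O$. Then every $m\in I_k$ with $m\alpha\in O'+z$ belongs to $P$. Take $B=\{m:m\alpha\in O'+z\}$, and let $H'$ be the union of these $I_k$.
\end{proof}

\begin{remark}
If $P$ is not piecewise Bohr then prediction fails almost completely. The proof gives a singular $\nu$ with $\hat\nu=0$ on $P$, $\hat\nu(0)=1$ and $\|\nu\|\le1+\delta$. For $q$ in the span of $\{e_{-p}:p\in P\}$ we have
$$1=\int(1-q)\,d\nu\le\|1-q\|_{L^2(|\nu|)}\|\nu\|^{1/2}.$$
So in the zero entropy Gaussian process with spectral measure $|\nu|$, the variance of $X_0$ given $(X_p)_{p\in P}$ is at least $(1+\delta)^{-2}$ times its unconditional variance.
\end{remark}

\section{Linked families and singular measures}\label{sec:linked}

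A Riesz product is formed by repeatedly multiplying a polynomial $f$ by a factor $1+\eta\re\xi$. This translates the spectrum of $\xi$ by every frequency of $f$. We shall replace $\xi$ by a different polynomial at each frequency of $f$. These polynomials may have disjoint spectra, provided that they are all close to $\xi$ in $L^1$.

A \emph{random polynomial with spectrum in $S$} is a sum $\sum_{m\in M}c_me_m$, where $M\subset S$ is finite and non-random and the $c_m$ are integrable random variables.

\begin{definition}
A finite family $(S_i)$ of subsets of $\Z$ is \emph{$\epsilon$-linked} if there are, on one probability space, random polynomials $\xi_i$ with spectrum in $S_i$ and a jointly measurable random function $\xi:\T\to\mathbb C$ with the following properties. For every $t\in\T$ the law of $\xi(t)$ is rotation invariant, and
$$\E|\xi(t)|^2=1,\qquad\E|\xi(t)|^4\le3,\qquad\E|\xi_i(t)-\xi(t)|\le\epsilon\quad\text{for all }i.$$
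\end{definition}

The property survives enlarging the sets, and translating all of them by the same integer.

\begin{proposition}\label{prop:measure}
Let $0\in\Lambda\subset\Z$ and $\Lambda_N:=\Lambda\setminus[-N,N]$. Suppose that for every finite $F\subset\Lambda$, every $N$ and every $\epsilon>0$, the sets $\Lambda_N-j$ and $j-\Lambda_N$, $j\in F$, together form an $\epsilon$-linked family. Then for every $\delta>0$ there is a singular measure $\nu$ with spectrum in $\Lambda$, $\hat\nu(0)=1$ and $\|\nu\|\le1+\delta$.
\end{proposition}

\begin{proof}
There is an absolute constant $C$ such that for all real $u$,
$$|1+u|\le1+u+2u^4,\qquad|1+u|^{1/2}\le1+\tfrac u2-\tfrac{u^2}8+C|u|^3.$$
If $\xi$ is as in the definition, then $\re\xi(t)$ has mean $0$, variance $1/2$, and third and fourth absolute moments at most $3$. Hence for $\eta>0$ below an absolute constant,
\begin{equation}\label{eq:step}
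\E|1+\eta\re\xi(t)|\le1+6\eta^4,\qquad\E|1+\eta\re\xi(t)|^{1/2}\le1-\eta^2/32.
\end{equation}
Fix such an $\eta$, and put $\eta_k=\eta/\sqrt k$ and $\delta_k=\eta^24^{-k}$.

We define random polynomials $f_k$ with spectrum in $\Lambda$, starting from $f_0=1$. Suppose that $f_k$ has spectrum in a finite set $F\subset\Lambda\cap[-N_k,N_k]$, where we choose the non-random integers $N_k$ strictly increasing. Apply the hypothesis with this $F$, with $N=2N_k+2$ and with a small $\epsilon$. It gives $\xi$ and polynomials $\xi_j,\xi_j'$ with spectra in $\Lambda_N-j$ and $j-\Lambda_N$, which we take independent of $f_0,\ldots,f_k$. Set
$$f_{k+1}:=f_k+\frac{\eta_{k+1}}2\sum_{j\in F}\hat f_k(j)\,e_j\,\bigl(\xi_j+\overline{\xi'_j}\bigr).$$
The difference $f_{k+1}-f_k$ has spectrum in $\Lambda_N$. Moreover
$$f_{k+1}=f_k\,(1+\eta_{k+1}\re\xi)+r_{k+1},\qquad\E|r_{k+1}(t)|\le\eta_{k+1}\,\epsilon\sum_{j\in F}\E|\hat f_k(j)|,$$
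and we choose $\epsilon$ so that the last bound is at most $\delta_{k+1}$.

Let $u_k=\E\int|f_k|\,dt$ and $w_k=\E\int|f_k|^{1/2}\,dt$. By independence and \eqref{eq:step},
$$u_k\le(1+6\eta_k^4)u_{k-1}+\delta_k,\qquad w_k\le(1-\eta_k^2/32)w_{k-1}+\delta_k^{1/2}.$$
The first inequality gives $\sup_ku_k<1+\delta$ if $\eta$ is small enough. The second gives $w_k\to0$, since $\sum\eta_k^2=\infty$ and $\sum\delta_k^{1/2}<\infty$. By Fatou's lemma there is a realisation for which
$$\liminf_k\int|f_k|\,dt<1+\delta\qquad\text{and}\qquad\liminf_k\int|f_k|^{1/2}\,dt=0.$$

Fix it, and let $\nu$ be a weak-star limit of a subsequence of $f_k\,dt$ with $\|\nu\|\le1+\delta$. Then $\hat\nu=\hat f_k$ on $[-2N_k-2,2N_k+2]$ for every $k$. So $\nu$ has spectrum in $\Lambda$ and $\hat\nu(0)=1$. Also $f_k=\nu*(2\mathcal K_{2N_k+1}-\mathcal K_{N_k})$, where $\mathcal K_N$ is the Fej\'er kernel. The Fej\'er means of $\nu$ converge almost everywhere to the density $f$ of its absolutely continuous part \cite[Chapter III, \S8]{Zy}. Therefore $f_k\to f$ almost everywhere. Fatou's lemma gives $\int|f|^{1/2}\,dt=0$, so $\nu$ is singular.
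\end{proof}

To construct linked families it helps to relax the normalisation.

\begin{lemma}\label{lem:norm}
Let $0<v\le1$. Suppose that $\xi_i$ and $\xi$ are as in the definition, except that the three moment conditions are replaced by
$$\E|\xi(t)|^2=v,\qquad\E|\xi(t)|^4\le9v,\qquad\E|\xi_i(t)-\xi(t)|\le\epsilon v.$$
Then $(S_i)$ is $4\epsilon$-linked.
\end{lemma}

\begin{proof}
Let $n=\lceil9/v\rceil$, so $9\le nv\le10$. Add $n$ independent copies of $(\xi,(\xi_i))$ and divide by $\sqrt{nv}$. The new second moment is $1$. By rotation invariance the new fourth moment is at most $(9nv+2n(n-1)v^2)/(nv)^2\le3$. The new errors are at most $\epsilon\sqrt{nv}\le4\epsilon$.
\end{proof}

We now describe the basic linked family. For $h\in\Z^K$ and $\lambda=(l_1,\ldots,l_d)$ with $l_r\in\Z^K$, write
$$\lambda h:=(l_1\cdot h,\ldots,l_d\cdot h)\in\Z^d.$$

\begin{proposition}\label{prop:cubes}
For every $K\in\N$ and $\epsilon>0$ there are $d\in\N$ and a finite set $L\subset\Z^K$ with the following property. For all $h\in\Z^K$, $a\in\Z^d$ and integers $(b_\lambda)_{\lambda\in L^d}$, the sets
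$$M_i:=\bigl\{b_\lambda+h_i+s\cdot(a+\lambda h)\ :\ \lambda\in L^d,\ s\in\{0,1\}^d\bigr\},\qquad1\le i\le K,$$
are $\epsilon$-linked.
\end{proposition}

\begin{proof}
It is enough to take $\epsilon<1$ and obtain $8\epsilon$-linked sets. Let
$$J:=\{\theta\in\T^K:|e(\theta_i)-1|\le\epsilon\text{ for all }i\},$$
and let $v$ be its measure. Choose a smooth function $\phi_0$ on $\T^K$ which vanishes exactly on $J$, normalised by $\sum_l|\hat\phi_0(l)|=1$. By dominated convergence there is $d$ with $\int_{J^c}(1-|\phi_0|^2/32)^d<\epsilon v$. The normalised partial Fourier sums of $\phi_0$ converge to it uniformly. So there is a polynomial
$$\phi(\theta)=\sum_{l\in L}p_l\,\omega_l\,e(l\cdot\theta),\qquad p_l>0,\quad\sum_lp_l=1,\quad|\omega_l|=1,$$
such that
\begin{equation}\label{eq:phi}
\int_{J^c}(1-|\phi|^2/32)^d<\epsilon v\qquad\text{and}\qquad(1+|\phi|^2/2)^d\le2\ \text{ on }J.
\end{equation}
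This fixes $d$ and $L$.

Let $\theta\in\T^K$ and $y\in\T^d$ be uniform and let $\gamma_\lambda$, $\lambda\in L^d$, be standard complex Gaussians, all independent. Define
$$U:=\sum_{\lambda\in L^d}\gamma_\lambda\prod_{r=1}^d\sqrt{p_{l_r}/2}\;\bigl(1+\omega_{l_r}e(y_r+l_r\cdot\theta)\bigr).$$
Given $\theta$ and $y$, the variable $U$ is a rotation invariant Gaussian with variance
$$V=\prod_{r=1}^d\sum_{l\in L}p_l\Bigl(1+\re\bigl(\omega_le(y_r+l\cdot\theta)\bigr)\Bigr)=\prod_{r=1}^d\Bigl(1+\re\bigl(e(y_r)\phi(\theta)\bigr)\Bigr).$$
Given $\theta$ alone, the factors of $V$ are independent, with mean $1$ and variance $|\phi(\theta)|^2/2$. Since $\sqrt{1+u}\le1+u/2-u^2/16$ for $|u|\le1$, we get
\begin{gather*}
\E(|U|^2\mid\theta)=1,\qquad\E(|U|^4\mid\theta)=2(1+|\phi(\theta)|^2/2)^d,\\
\E(|U|\mid\theta)\le\E(\sqrt V\mid\theta)\le(1-|\phi(\theta)|^2/32)^d.
\end{gather*}
Put $U_0=1_J(\theta)U$ and $U_i=e(\theta_i)U$. By \eqref{eq:phi} and the definition of $J$,
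$$\E|U_0|^2=v,\qquad\E|U_0|^4\le4v,\qquad\E|U_i-U_0|\le2\epsilon v.$$

For $t\in\T$ replace $(\gamma_\lambda,y,\theta)$ by $(e(b_\lambda t)\gamma_\lambda,\ y+at,\ \theta+ht)$, and call the resulting values of $U_0$ and $U_i$ respectively $\xi(t)$ and $\xi_i(t)$. For each $t$ this substitution preserves the joint law. Expanding the products shows that $\xi_i$ is a random polynomial with spectrum in $M_i$. Lemma \ref{lem:norm} finishes the proof.
\end{proof}

\section{Bohr dense sets are linked}\label{sec:dense}

Throughout this section $(X,\mu,T)$ is ergodic and invertible, with Kronecker factor $(Z,\alpha)$.

\begin{definition}
Measurable sets $A_1,\ldots,A_K\subset X$ are \emph{linked} if for every $\epsilon>0$ there is an $\epsilon$-linked family of finite sets $M_1,\ldots,M_K\subset\Z$ such that
$$\mu\Bigl(\bigcap_i\bigcap_{m\in M_i}T^{-m}A_i\Bigr)>0.$$
\end{definition}

\begin{proposition}\label{prop:dense}
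Any finitely many Bohr dense sets are linked.
\end{proposition}

We prove it by combining two cases: one for the extension $X\to Z$ and one for $Z$ itself. In both we use the correlations
$$c_d(h,a):=\mu\Bigl(\bigcap_{i=1}^K\bigcap_{s\in\{0,1\}^d}T^{-h_i-s\cdot a}A_i\Bigr),\qquad h\in\Z^K,\ a\in\Z^d,\ d\ge0.$$

\begin{lemma}\label{lem:criterion}
Suppose that for every $d$ and every finite $L\subset\Z^K$ there are $h,a$ with $c_d(h,a+\lambda h)>0$ for all $\lambda\in L^d$. Then $A_1,\ldots,A_K$ are linked.
\end{lemma}

\begin{proof}
Take $d$ and $L$ from Proposition \ref{prop:cubes}, and let $C_\lambda$ be the set whose measure is $c_d(h,a+\lambda h)$. By ergodicity we can choose integers $b_\lambda$, one at a time, so that $\bigcap_\lambda T^{-b_\lambda}C_\lambda$ has positive measure. This is the required intersection for the sets $M_i$ of that proposition.
\end{proof}

For the first case we recall some facts from \cite{Le}. A \emph{nilsequence} on $\Z^n$ is a uniform limit of sequences obtained by evaluating a continuous function along an orbit of $n$ commuting translations of a compact nilmanifold. Nilsequences form an algebra, which includes the almost periodic sequences and is preserved by composition with homomorphisms $\Z^{n'}\to\Z^n$. A bounded sequence is \emph{null} if the averages of its absolute value tend to zero along every F\o lner sequence. Null sequences form an ideal in the bounded sequences. They are preserved by composition with \emph{surjective} homomorphisms, since these are coordinate projections up to an automorphism. The result we need is \cite[Theorem 0.1]{Le}:

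\smallskip
\emph{For measurable sets $E_1,\ldots,E_k$ and polynomials $q_1,\ldots,q_k:\Z^n\to\Z$, the sequence $\mu(T^{q_1(u)}E_1\cap\cdots\cap T^{q_k(u)}E_k)$, $u\in\Z^n$, is the sum of a nilsequence and a null sequence.}

\smallskip
Nilsystems are distal, so finitely many nilsequences are simultaneously close to their values at $0$ on a syndetic set, and such a set has positive lower density. This gives:
\begin{enumerate}
\item[($*$)] If $\psi_1,\ldots,\psi_k$ are real nilsequences with $\psi_j(0)>0$, and $\rho_1,\ldots,\rho_k$ are real null sequences, then there is a point at which all the $\psi_j+\rho_j$ are positive.
\end{enumerate}

\begin{lemma}\label{lem:relative}
If $\int_Z\prod_ig_{A_i}\,dm_Z>0$, then $A_1,\ldots,A_K$ are linked.
\end{lemma}

\begin{proof}
Write each $c_r$ as a real nilsequence $\psi_r$ on $\Z^{K+r}$ plus a null sequence. We claim that $\psi_r(0)>0$ for all $r$.

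For $r=0$ we may take
$$\psi_0(h)=\int_Z\prod_ig_{A_i}(z+h_i\alpha)\,dm_Z(z),$$
which is almost periodic and positive at $0$. To see that $c_0-\psi_0$ is null, replace the functions $1_{A_i}$ by $g_{A_i}\circ\kappa$ one at a time in $c_0(h)=\int\prod_i1_{A_i}\circ T^{h_i}\,d\mu$. Each error has the form $\int(f\circ T^{h_i})\,G\,d\mu$, where $f$ is real and orthogonal to the Kronecker factor, and $G$ is bounded by $1$ and does not depend on $h_i$. The mean square of this error over $h_i$ in an interval $I$ is at most
$$\Bigl\|\frac1{|I|}\sum_{n\in I}(f\otimes f)\circ(T\times T)^n\Bigr\|_{L^2(\mu\times\mu)}.$$
This depends only on $|I|$. It tends to zero, because $f\otimes f$ is orthogonal to the $T\times T$-invariant functions.

Now let $r\ge1$ and $w=(h,a_1,\ldots,a_{r-1})$. If $E$ is the set whose measure is $c_{r-1}(w)$, then $c_r(w,n)=\mu(E\cap T^{-n}E)$. The Cauchy--Schwarz inequality for $\sum_{j=1}^R1_E\circ T^{n_j}$ gives
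$$R+\sum_{j\ne k}c_r(w,n_j-n_k)-R^2c_{r-1}(w)^2\ge0$$
for all $(w,n_1,\ldots,n_R)$. The maps sending this point to $(w,n_j-n_k)$, for $j\ne k$, and to $w$ are surjective homomorphisms. So replacing $c$ by $\psi$ changes the left side by a null sequence and makes it a nilsequence. By ($*$), applied to its negative, this nilsequence is non-negative at $0$:
$$R+R(R-1)\psi_r(0)-R^2\psi_{r-1}(0)^2\ge0.$$
Letting $R\to\infty$ gives $\psi_r(0)\ge\psi_{r-1}(0)^2$, and the claim follows.

For each $\lambda\in L^d$ the map $(h,a)\mapsto(h,a+\lambda h)$ is an automorphism of $\Z^{K+d}$. Hence $c_d(h,a+\lambda h)$ is a null sequence plus a nilsequence whose value at $0$ is $\psi_d(0)>0$. By ($*$) these finitely many sequences are simultaneously positive at some $(h,a)$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:rotation}
Essentially dense sets $D_1,\ldots,D_K\subset Z$ are linked in the rotation $(Z,\alpha)$.
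\end{lemma}

\begin{proof}
If $D$ and $D'$ are essentially dense, then $D\cap(D'-u)$ is essentially dense for a residual set of $u\in Z$. Indeed, for a non-empty open $O$ the function $u\mapsto m_Z(O\cap D\cap(D'-u))$ is continuous. Its integral over a non-empty open $O'$ is
$$\int_{O\cap D}m_Z\bigl(D'\cap(z+O')\bigr)\,dm_Z(z)>0.$$
So it is positive on an open dense set, and it remains to let $O$ run through a countable base.

Fix $d$ and $L$. We first choose $h$ and $a$ with coordinates in $Z$. Choose $h_1,\ldots,h_K$ successively so that $D=\bigcap_i(D_i-h_i)$ is essentially dense. Then choose $a_1,\ldots,a_d$ successively so that, for each $r$ and all $l_1,\ldots,l_r\in L$, the set
$$\bigcap_{s\in\{0,1\}^r}\Bigl(D-\sum_{q\le r}s_q(a_q+l_q\cdot h)\Bigr)$$
is essentially dense. At each step this asks $a_r$ to lie in finitely many residual sets. For $r=d$ these finitely many sets have positive measure, and their measures depend continuously on $(h,a)\in Z^{K+d}$. We may therefore replace the coordinates of $h$ and $a$ by nearby multiples of $\alpha$. Lemma \ref{lem:criterion} now applies.
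\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Let $A_1,\ldots,A_K$ be Bohr dense, $D_i=\{g_{A_i}>0\}$ and $\epsilon>0$. By Lemma \ref{lem:rotation} there are finite $\epsilon$-linked sets $M_i$, with witnesses $\xi_i$ and $\xi$, such that $\bigcap_i\bigcap_{m\in M_i}(D_i-m\alpha)$ has positive measure. Hence the family of all the sets $T^{-m}A_i$, with $1\le i\le K$ and $m\in M_i$, satisfies the hypothesis of Lemma \ref{lem:relative}. So for any $\epsilon'>0$ there are finite $\epsilon'$-linked sets $M_{i,m}$ such that
$$\mu\Bigl(\bigcap_i\bigcap_{n\in M'_i}T^{-n}A_i\Bigr)>0,\qquad\text{where }M_i':=\bigcup_{m\in M_i}(m+M_{i,m}).$$
Take their witnesses $\zeta_{i,m}$ and $\zeta$ independent of $(\xi,(\xi_i))$. The random polynomial
$$\xi_i':=\sum_{m\in M_i}\hat\xi_i(m)\,e_m\,\zeta_{i,m}$$
has spectrum in $M_i'$. If $\epsilon'$ is small enough then
$$\E|\xi'_i(t)-\xi(t)\zeta(t)|\le\epsilon'\sum_{m\in M_i}\E|\hat\xi_i(m)|+\E|\xi_i(t)-\xi(t)|\;\E|\zeta(t)|\le2\epsilon.$$
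The variable $\xi(t)\zeta(t)$ is rotation invariant, with second moment $1$ and fourth moment at most $9$. By Lemma \ref{lem:norm} the sets $M_i'$ are $8\epsilon$-linked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
We check the hypothesis of Proposition \ref{prop:measure}. Fix $F$, $N$ and $\epsilon$. The sets $T^{-j}V^+$ and $T^jV^-$, $j\in F$, are Bohr dense. By Proposition \ref{prop:dense} there is an $\epsilon$-linked family of finite sets $M_j^+,M_j^-$, $j\in F$, such that
$$\bigcap_{j\in F}\Bigl(\bigcap_{m\in M_j^+}T^{-m-j}V^+\cap\bigcap_{m\in M_j^-}T^{-m+j}V^-\Bigr)$$
has positive measure. This set is open and meets $\omega(y)$, so it contains $T^ny$ for arbitrarily large $n$. For such an $n$, if it is large enough,
$$n+M_j^+\subset\Lambda_N-j\qquad\text{and}\qquad n+M_j^-\subset j-\Lambda_N\qquad\text{for all }j\in F.$$
So these sets form an $\epsilon$-linked family, as required.
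\end{proof}

\section{Visit times of minimal systems}\label{sec:minimal}

In this section $(X,T)$ is a minimal topological system and $\pi:X\to Z$ is its maximal equicontinuous factor, where $(Z,\alpha)$ is a rotation. Recall that the image under $\pi$ of a non-empty open set has non-empty interior.

Let $V\subset X$ be open. If $\pi(x)\notin\overline{\pi(V)}$, then by Lemma \ref{lem:local} every singular $\nu$ with spectrum in $\{0\}\cup N_\Z(x,V)$ has $\hat\nu(0)=0$. Away from the boundary of $\overline{\pi(V)}$ this is the only obstruction.

\begin{theorem}\label{thm:meyer}
If $V$ is open and $\pi(x)$ is in the interior of $\overline{\pi(V)}$, then there is a singular measure $\nu$ with $\hat\nu(0)=1$ and spectrum in $\{0\}\cup N_\Z(x,V)$. Moreover, for every $x\in X$ and every non-empty open $V$, the set $N_\Z(x,V)$ is not a Riesz set.
\end{theorem}

The following standard lemma passes from $\pi$ to arbitrary rotations.

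\begin{lemma}\label{lem:bohr}
If $V$ is open and $\pi(V)$ is dense in $Z$, then $N_\Z(x,V)$ meets every Bohr set, for every $x\in X$.
\end{lemma}

\begin{proof}
Suppose that $N_\Z(x,V)$ misses $\{n:n\beta\in O\}$, where $(G,\beta)$ is a rotation and $O$ is open and non-empty. The orbit closure of $(x,0)$ in $X\times G$ misses $V\times O$, and it contains a minimal set $M$. Translations of $G$ permute the minimal subsets of $X\times G$. Hence every fibre of $M$ over $X$ is a coset of the closed subgroup $G_0$ of translations preserving $M$. These cosets define a map $\rho:X\to G/G_0$ with closed graph, which is therefore a factor map. The set $\rho(V)$ misses the image of $O$ in $G/G_0$. Since $\rho$ factors through $\pi$, this contradicts the density of $\pi(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meyer}]
Choose an open $O$ with $\pi(x)\in O\subset\overline{\pi(V)}$, and put $V'=V\cup\pi^{-1}(Z\setminus\overline O)$. Then $\pi(V')$ is dense. Consider the system $(X\times X,T\times T^{-1})$, the point $y=(x,x)$, and any ergodic measure $\mu$ on $\omega(y)$. By Lemma \ref{lem:bohr}, the visit times of every point to $V^+=V'\times X$ meet every Bohr set, and the same is true for $V^-=X\times V'$. So both sets are Bohr dense for $\mu$. Theorem \ref{thm:singular} gives a singular measure with zeroth coefficient $1$ and spectrum in $\{0\}\cup N_\Z(x,V')$. Apply Lemma \ref{lem:local} with $n_0=0$ and $B=\{n:\pi(x)+n\alpha\in O\}$. Since $B\cap N_\Z(x,V')\subset N_\Z(x,V)$, the first assertion follows.

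For the second, use minimality to choose $n$ such that $T^nx\in V$ and $\pi(T^nx)$ is in the interior of $\pi(V)$. Apply the first assertion at $T^nx$ and multiply the measure by $e_n$.
\end{proof}

A set is \emph{regular open} if it is the interior of its closure. This includes clopen sets, so the next corollary applies to every uniformly recurrent sequence of zeros and ones.

\begin{corollary}\label{cor:minimal}
Let $U\subset X$ be regular open and $W:=\{z:\pi^{-1}(z)\subset U\}$.
\begin{enumerate}[(i)]
\item If $\pi(x)\in W$, then $N(x,U)$ is predictive.
\item If $\pi(x)\notin\overline W$, then $N(x,U)$ is not predictive, nor even linearly predictive.
\end{enumerate}
Thus, for $x$ in the open dense set $\pi^{-1}(Z\setminus\partial W)$, the set $N(x,U)$ is predictive if and only if it contains $B\cap\N$ for some Bohr set $B\ni0$.
\end{corollary}

\begin{proof}
The set $W$ is open and $N(x,U)\supset N(\pi(x),W)$, so (i) follows from (F1). For (ii) let $V=X\setminus\overline U$. The preimage of $Z\setminus\overline{\pi(V)}$ is an open subset of $\overline U$, hence a subset of $U$. So $Z\setminus\overline{\pi(V)}\subset W$, and the open set $Z\setminus\overline W$ is contained in $\overline{\pi(V)}$. Theorem \ref{thm:meyer} gives a singular $\nu$ with $\hat\nu(0)=1$ and $\hat\nu=0$ on $N(x,U)$. The last statement follows from (i), (ii) and (F1).
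\end{proof}

The system is \emph{almost automorphic} if some fibre of $\pi$ is a single point.

\begin{corollary}\label{cor:aa}
There is a point $x\in X$ such that $N(x,U)$ is predictive for every open $U\ni x$ if and only if $(X,T)$ is almost automorphic. A minimal distal system has such a point if and only if it is a rotation.
\end{corollary}

\begin{proof}
If $\{x\}$ is a fibre of $\pi$, then every neighbourhood of $x$ contains the preimage of a neighbourhood of $\pi(x)$, and (F1) applies.

Conversely, let $x$ be as in the statement. By Corollary \ref{cor:minimal} every neighbourhood of $x$ contains a whole fibre of $\pi$. The same is then true of every point in the dense orbit of $x$. So for each $\epsilon>0$ the open set $\{z:\operatorname{diam}\pi^{-1}(z)<\epsilon\}$ is dense. By Baire's theorem some fibre is a single point.

If some fibre is a single point, then any two points in the same fibre are proximal. In a distal system this forces $\pi$ to be injective.
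\end{proof}

\section{Totally predictive sets and Riesz sets}\label{sec:total}

\begin{theorem}\label{thm:total}
Let $P\subset\N$. If $P$ is totally predictive, or if $\Z\setminus P$ is a Riesz set, then $\N\setminus P$ is not piecewise syndetic.
\end{theorem}

\begin{proof}
In both cases no non-zero singular measure has Fourier coefficients vanishing on $P$; in the first case this is (F3). Let $B$ be a Bohr set and choose $n_0\le0$ in $B$. By Lemma \ref{lem:local}, a singular measure whose coefficients vanish on $P\cap B$ has coefficient zero at $n_0$. So $(P\cap B)-n_0$ is linearly predictive. Translating back, we see that the conclusion of Theorem \ref{thm:main}(ii) holds for $P\cap B$, whatever the Bohr set $B$.

Fix a thick set $H$, and put $B_0=\Z$ and $H_0=H$. Given a Bohr set $B_k$ and a thick set $H_k$, apply this conclusion to $P\cap(B_k+1)$ and the thick set $H_k\cap(H_k+1)$. We obtain a Bohr set $B_{k+1}$ and a thick set $H_{k+1}$ with
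$$H_{k+1}\subset H_k\cap(H_k+1),\qquad B_{k+1}\cap H_{k+1}\subset P\cap(B_k+1).$$
Thus each $n\in B_{k+1}\cap H_{k+1}$ satisfies $n\in P\cap H$ and $n-1\in B_k\cap H_k$. By induction, $n,n-1,\ldots,n-k+1\in P\cap H$ for every $n$ in the non-empty set $B_k\cap H_k$. So $P\cap H$ is thick for every thick $H$. This says that $\N\setminus P$ is not piecewise syndetic.
\end{proof}

\begin{remark}
One cannot conclude that $\N\setminus P$ has small density. If $q_r\ge2r$, then $P=\bigcup_{r\in\N}(q_r\N-r)$ determines every $X_{-r}$, and so is totally predictive. Its upper density is at most $\sum_r2/q_r$, which can be arbitrarily small.
\end{remark}

\section{Some examples}\label{sec:examples}

We begin with the sets in Questions 4 and 11 of \cite{CW}.

\begin{corollary}
The following sets are not predictive.
\begin{enumerate}[(i)]
\item $\{n\in\N:p(n)\bmod1\in I\}$, where $I\subset\T$ is not dense and $p$ is a real polynomial with an irrational coefficient in some degree at least $2$.
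\item The set of $n\in\N$ whose sum of binary digits $s(n)$ is even, and the set where it is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to show that, for every Bohr set $B$, the complement of the given set meets $B$ in every sufficiently long interval of $\N$.

(i) By Weyl's theorem, for $k\ne0$ and $t\in\T$ the averages of $e(kp(n)+nt)$ over an interval tend to zero as its length grows, uniformly in its position. Hence, for a rotation $(Z,\alpha)$ and continuous functions $\phi$ on $\T$ and $\psi$ on $Z$, the averages of $\phi(p(n))\psi(n\alpha)$ tend to $\int\phi\int\psi$ in the same sense. Take non-zero $\phi,\psi\ge0$, with $\phi$ vanishing on $I$ and $\psi$ vanishing outside the open set defining $B$.

(ii) The sum of $(-1)^{s(n)}e(nt)$ over a dyadic block of length $2^k$ has modulus $\prod_{j<k}|1-e(2^jt)|$. This is $o(2^k)$, since $|1-e(u)|\,|1-e(2u)|\le16/(3\sqrt3)<4$. Hence the averages of $(-1)^{s(n)}e(nt)$ also tend to zero uniformly in the position of the interval, and the same argument applies.
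\end{proof}

In particular $\{n:\|n^2\alpha\|<\epsilon\}$ is not predictive when $\alpha$ is irrational and $\epsilon<1/2$. It is the set of visit times of a point in a distal system to one of its neighbourhoods, so it meets every IP set \cite[Chapter 9]{Fu}, and hence every SIP. The necessary condition of \cite{CW} therefore does not detect it.

Finally we consider the case $\pi(x)\in\partial W$ left open by Corollary \ref{cor:minimal}. Both answers occur, already for rotations. The next proposition settles Question 8 of \cite{CW}. Its proof runs the chain rule argument of \cite[Theorem 1]{CW} in a different order, in the manner of Kieffer's entropy formula (see \cite{AMR}).

\begin{proposition}\label{prop:arc}
If $\alpha\in\T$ is irrational and $0<\epsilon<1/2$, then $P=\{n\in\N:n\alpha\in(0,\epsilon)\}$ is predictive.
\end{proposition}

\begin{proof}
Let $(X_n)$ be a finite-valued stationary process of zero entropy, and let $S=\{m\in\Z:m\alpha\in(0,\epsilon)\}$. If $m\in S$ and $k>|m|$, then $P-m$ contains $\{n\in k\N:(m+n)\alpha\in(0,\epsilon)\}$, which is predictive by (F1). So $(X_p)_{p\in P}$ determines $(X_m)_{m\in S}$.

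List $P\cap[1,N]$ as $q_1,\ldots,q_\ell$ in decreasing order of $q\alpha\in(0,\epsilon)$. Then $q_j-q_i\in S$ for $j<i$, and so
$$H(X_1,\ldots,X_N)\ge\sum_{i=1}^\ell H(X_{q_i}\mid X_{q_1},\ldots,X_{q_{i-1}})\ge\ell\,H(X_0\mid X_m,\ m\in S).$$
The left side is $o(N)$, while $\ell/N\to\epsilon$. Hence $(X_m)_{m\in S}$ determines $X_0$.
\end{proof}

Applying this to $\alpha$ and to $-\alpha$ gives two disjoint predictive sets. So predictive sets do not form a filter, which answers Question 3 of \cite{CW}.

For the opposite behaviour let $(\T^2,\alpha)$ be a rotation and $W=(0,1/4)^2$, so that again $0\in\partial W$. Choose $s_k\in\N$ with $s_k\alpha=(u_k,-v_k)$, where $u_k,v_k\in(0,1/8)$, $u_{k+1}<u_k/3$ and $v_{k+1}<v_k/3$. In a non-trivial sum $\sum_k\epsilon_ks_k\alpha$ with $\epsilon_k\in\{0,\pm1\}$, the first non-zero term determines the signs of both coordinates, and these signs are opposite. So $N(0,W)$ misses an SIP, and it is not predictive by \cite[Theorem 2]{CW}.

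\begin{question}
In the setting of Corollary \ref{cor:minimal}, suppose that $(X,T)$ is distal. Is $N(x,U)$ predictive if and only if $N(\pi(x),W)$ is?
\end{question}

\end{document}
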